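\documentclass[twoside,10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Dimension of evaluation codes on quadrics\\ and Hermitian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the dimension of the code obtained by evaluating forms of degree $d$ at the $\F_q$-rational points of a quadric or of a Hermitian variety of $\PP^n$, for all $d$, $n$ and $q$. Equivalently, we determine the Hilbert function of the point set of every finite classical polar space. For quadrics the answer is governed by graded Frobenius splitting numbers, which we compute by a recursion on the exponent of $q$. For Hermitian varieties we obtain a closed formula and a description of the vanishing ideal.
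\end{abstract}

\section*{Introduction}

Projective Reed--Muller codes were introduced by G.~Lachaud \cite{Lac90}, and in 1991 A.~B.~S\o rensen \cite{Sor} found their dimension in every degree. Replacing the projective space by a subvariety $X$ gives the \emph{functional code} $C_X(d)$, whose words are the values of the forms of degree $d$ on $X(\F_q)$ \cite{Lac96,Lit}. Its dimension $h_X(d)$ is the Hilbert function of the finite set $X(\F_q)$. In small degree it agrees with the Hilbert function of $X$. As $d$ grows, forms appear that vanish at all rational points without vanishing on $X$, and these have to be counted.

\emph{Quadrics} and \emph{Hermitian varieties} are among the oldest examples. Their codes were studied in degree $1$ by J.~Wolfmann \cite{Wol} and I.~M.~Chakravarti \cite{Cha}, and those of quadrics in degree $2$ by Y.~Aubry \cite{Aub} and by F.~Edoukou, A.~Hallez, F.~Rodier and L.~Storme \cite{EHRS}. Quadric surfaces are treated by A.~Couvreur and I.~Duursma \cite{CD}, and Hermitian surfaces by P.~Beelen, M.~Datta and M.~Homma \cite{BDH}. These works concentrate on weights, in degrees where the dimension is that of the space of sections.

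Formulae \emph{valid in all degrees} are available when the rational points form a complete intersection \cite{DRT}, as on a Hermitian curve, and when $X$ is toric \cite{Nar}, as is the hyperbolic quadric surface. We know of no such formula for smooth quadrics of dimension at least $3$, or for smooth Hermitian varieties of dimension at least $2$. One difficulty is that the equation of $X$ and the equations of $\PP^n(\F_q)$ generate the ideal of $X(\F_q)$ only up to saturation \cite{GRS}.

\medskip

In this paper we determine $h_X(d)$ for both families, with no restriction on the parameters. Throughout, $q$ is a power of a prime $p$. We write $[a]=1+t+\dots+t^{a-1}$, and $[t^d]\,\Phi$ for the coefficient of $t^d$ in a power series $\Phi$. S\o rensen's formula then reads
\begin{equation}\label{sorensen}
h_{\PP^m}(d)=[t^d]\,\frac{[q]^{m+1}}{1-t^{q-1}}-\one_{q-1\mid d}\qquad(d\ge1).
\end{equation}

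Fix $m\ge0$. We define polynomials $f_q=\sum_jf_{q,j}t^j$ by induction on the exponent of $q$. Set $f_1=1$, and let $f_q$ be the unique polynomial such that
\begin{equation}\tag{R}\label{R}
\begin{aligned}
f_{q,j}&=[t^j]\,\frac{(1+t)\,[p]^{m+1}}{1+t^p}\,f_{q/p}(t^p)&&\text{for }j\le \tfrac12m(q-1),\\
f_{q,j}&=f_{q,\,m(q-1)-j}&&\text{for all }j.
\end{aligned}
\end{equation}

\begin{theo}\label{QUAD}
Let $X\subset\PP^{m+1}$ be a smooth quadric over $\F_q$. Set $\epsilon=1$, $0$ or $-1$ according as $X$ is hyperbolic, parabolic or elliptic. For every $d\ge1$,
\[
h_X(d)=h_{\PP^m}(d)+
\begin{cases}
\displaystyle\sum_{j<d}(-1)^{d-1-j}f_{q,j}&\text{if }d\le \frac12m(q-1),\\[3ex]
\displaystyle\epsilon\,q^{m/2}+\sum_{j\ge d}(-1)^{j-d}f_{q,j}&\text{if }d>\frac12m(q-1).
\end{cases}
\]
\end{theo}

The integers $f_{q,j}$ count, degree by degree, the free summands in the Frobenius push-forward of the coordinate ring of $X$. Unlike (\ref{sorensen}), the answer involves the characteristic as well as the size of the field: the closed formula that holds over prime fields already fails over $\F_4$ (Example \ref{exF4}).

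\begin{theo}\label{HERM}
Let $q=r^2$ and let $X\subset\PP^n$ be a smooth Hermitian variety over $\F_q$. Set
\[
\kappa=\tfrac n2(q-r)+1\ \text{ if $n$ is even},\qquad
\kappa=\tfrac{n+1}2(q-r)+r+1\ \text{ if $n$ is odd}.
\]
For every $d\ge1$,
\[
h_X(d)=[t^d]\,\frac1{1-t^{q+r}}\left(\frac{1-t^{r+1}}{1-t^{q-1}}\,[q]^{n+1}-(-1)^nt^\kappa\,[r]^{n+1}\right)-\one_{q-1\mid d}.
\]
If $n$ is odd, the ideal of $X(\F_q)$ is generated by the equation of $X$ and the binomials $x_i^qx_j-x_ix_j^q$. If $n$ is even, exactly one more generator is needed, of degree $\kappa$.
\end{theo}

The points of a symplectic polar space fill a projective space. Hence these two theorems and (\ref{sorensen}) cover all finite classical polar spaces. The minimum distance is not addressed here.

\medskip

Our strategy is to count by degree the standard monomials of the affine cone over $X(\F_q)$, that is, its \emph{footprint} \cite{GH}. Passing to leading forms turns the equation of $X$ into a nilpotent operator on the ring $\F_q[x_0,\dots,x_n]/(x_0^q,\dots,x_n^q)$. The cokernel of this operator bounds the footprint from above, but for quadrics the bound is not sharp. We measure the defect exactly with two Smith normal forms over a polynomial ring in one variable. The two unknown terms that remain come from Jordan blocks of length prime to $p$, and such blocks are centred in the middle degree.

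This nilpotent operator is well studied. Its Jordan blocks underlie the computation of Hilbert--Kunz functions by C.~Han and P.~Monsky \cite{HM}, and P.~Achinger \cite{Ach} decomposed the Frobenius push-forwards on quadrics in odd characteristic. In cryptography, the multiples of bounded degree of a quadratic function are examined in \cite{DHK,HS}. Section \ref{secjordan} and Lemma \ref{MF} are close to these works, and we give proofs in order to have graded statements in every characteristic. The main new point is Proposition \ref{key}, which passes from these invariants to the ideal of the rational points.

The last section extends the dimension formulae to singular quadrics and Hermitian varieties.

\section{Defining the codes and their footprint}

\subsection{Quadrics and Hermitian varieties}

The following facts can be found in \cite{HT}. Let $n\ge1$ and set
\[
N=n+1,\qquad m=n-1,\qquad \sigma=N(q-1),\qquad S=\F_q[x_0,\dots,x_n].
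\]
A smooth quadric $X\subset\PP^n$ has $\#\PP^m(\F_q)+\epsilon q^{m/2}$ rational points, and $\epsilon=0$ if and only if $N$ is odd. Over $\overline{\F}_q$ its equation can be written
\begin{equation}\label{split}
\begin{aligned}
Q&=x_0x_1+\dots+x_{n-1}x_n&&\text{if $N$ is even},\\
Q&=x_0^2+x_1x_2+\dots+x_{n-1}x_n&&\text{if $N$ is odd}.
\end{aligned}
\end{equation}
For odd $N$ this normal form is reached over $\F_q$, up to a scalar.

When $q=r^2$, a smooth Hermitian variety is defined in suitable coordinates by $H=x_0^{r+1}+\dots+x_n^{r+1}$. On $\F_q^N$ the form $H$ takes its values in $\F_r$, and its number of zeros is
\begin{equation}\label{nbherm}
r^{2N-1}+(-1)^N(r-1)r^{N-1}.
\end{equation}

\subsection{Evaluation map}\label{secev}

Let $X\subset\PP^n$ be any hypersurface defined over $\F_q$, and let $\widehat X\subset\F_q^N$ be the set of zeros of its equation, origin included. Choose a representative in $\widehat X$ of each rational point of $X$. The code $C_X(d)$ is the image of $S_d$ under evaluation at these representatives. Its dimension $h_X(d)$ does not depend on the choice, and equals $\#X(\F_q)$ for large $d$.

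A monomial is \emph{reduced} if its exponents are at most $q-1$. The reduced monomials form a basis of the functions $\F_q^N\to\F_q$. Let $A_d$ be the space of functions spanned by those whose degree is at most $d$ and congruent to $d$ modulo $q-1$. The product of functions makes the external direct sum
\[
A=\bigoplus_{d\ge0}A_d
\]
a graded $S$-algebra. Let $z$ be the constant function $1$, regarded as an element of $A_{q-1}$. Multiplication by $z$ is the inclusion $A_d\subset A_{d+q-1}$. Thus $A$ is a free $\F_q[z]$-module on the reduced monomials, and
\[
T:=A/zA=S/(x_0^q,\dots,x_n^q).
\]

\begin{notation}
Let $I\subset A$ be the graded ideal of functions that vanish on $\widehat X$, and $J\subset A$ the graded ideal of functions that vanish outside $\widehat X$. Their images in $T$ are denoted by $\bar I$ and $\bar J$. For a graded free $\F_q[z]$-module $M$ of finite rank, $\gen M$ is the Hilbert series of $M/zM$.
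\end{notation}

The modules $A/I$ and $A/J$ have no $z$-torsion, so they are free. Therefore $\bar I=I/zI$, $\bar J=J/zJ$ and
\[
\gen I+\gen{A/I}=\gen J+\gen{A/J}=[q]^N.
\]
Since $\widehat X$ is stable under $\F_q^\times$, the space of functions vanishing on it splits according to the degree modulo $q-1$, and so does the space of functions vanishing outside it. Hence $J$ and $A/I$ have rank $\#\widehat X$, while $I$ and $A/J$ have rank $q^N-\#\widehat X$.

We set
\[
V=V_X=\gen{A/I}.
\]
This polynomial is the Hilbert series of $T/\bar I$. It enumerates by degree the footprint of $\widehat X$ for any graded monomial order.

\begin{lemma}\label{footprint}
For every $d\ge1$, we have $\displaystyle h_X(d)=[t^d]\,\frac{V}{1-t^{q-1}}-\one_{q-1\mid d}$.
\end{lemma}

\begin{proof}
The coefficient of $t^d$ is the dimension of $(A/I)_d$. The functions induced by monomials of degree $d$ are exactly the nonconstant reduced monomials of $A_d$, because a positive exponent may be increased by $q-1$. A form of degree $d$ gives the zero word if and only if it vanishes on $\widehat X$. Finally, $A_d$ contains the constants if and only if $q-1\mid d$. In that case they add one dimension modulo $I$, as evaluation at $0\in\widehat X$ shows.
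\end{proof}

For a hyperplane we have $V=[q]^n$, and the lemma gives (\ref{sorensen}).

Let $\tau:T\to\F_q$ be the coefficient of $(x_0\cdots x_n)^{q-1}$. The form $(u,v)\mapsto\tau(uv)$ pairs $T_j$ perfectly with $T_{\sigma-j}$.

\begin{lemma}\label{dual}
The subspace $\bar I$ is the orthogonal of $\bar J$ for this pairing.
\end{lemma}

\begin{proof}
We have $IJ=0$ and $\dim\bar I+\dim\bar J=q^N=\dim T$.
\end{proof}

\section{Jordan blocks}\label{secjordan}

\subsection{Tensor products}

Let $k$ be a field of characteristic $p$ and let $y$ be a variable of degree $w>0$. A finite dimensional graded $k[y]$-module is a direct sum of \emph{blocks} $k[y]/(y^\lambda)$ with homogeneous generators. We call $\lambda$ the \emph{length} of the block. If its generator has degree $i$, its \emph{centre} is $i+w(\lambda-1)/2$. The lengths and centres are determined by the graded ranks of the powers of $y$, so they are unchanged by field extension. On a tensor product over $k$, the variable $y$ acts as $y\otimes1+1\otimes y$.

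The first assertion below is an instance of the trace argument of D.~Benson and J.~Carlson \cite{BC}. The second rests on the fact that a repeated length is divisible by $p$, for which see S.~Glasby, C.~Praeger and B.~Xia \cite{GPX}.

\begin{lemma}\label{tensor}
Let $B_1$ and $B_2$ be blocks of lengths $a$ and $b$. Suppose that $B_1\otimes B_2$ has a block $B$ of length $\lambda$ prime to $p$. Then
\begin{enumerate}
\item $a$ and $b$ are prime to $p$,
\item the centre of $B$ is the sum of the centres of $B_1$ and $B_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the projector onto $B$ along the other blocks. It commutes with $y\otimes1+1\otimes y$. The partial trace over $B_2$ kills commutators with $1\otimes y$, so the partial trace of $\pi$ commutes with $y$ on $B_1$. It is therefore a polynomial in $y$, and its trace is $a$ times a scalar. This trace equals $\tr\pi=\lambda\ne0$, whence $p\nmid a$. By symmetry $p\nmid b$.

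For the second assertion, rescale and shift the degrees so that $B_1\otimes B_2$ is $M=k[u,v]/(u^a,v^b)$, with $\deg u=\deg v=1$ and $y=u+v$. As $M/yM\simeq k[u]/(u^{\min(a,b)})$, there is exactly one block generated in each degree $i<\min(a,b)$. Let $g_i$ be its generator and $\lambda_i$ its length. If $i+1<\min(a,b)$, then $ug_i\notin yM$, so $ug_i$ has a nonzero component along $g_{i+1}$. Since $y^{\lambda_i}ug_i=0$, we get $\lambda_{i+1}\le\lambda_i$.

The coefficient of $u^{a-1}v^{b-1}$ defines a perfect pairing on $M$ for which $y$ is self-adjoint. The collection of blocks is thus symmetric about the degree $(a+b-2)/2$, and it suffices to prove that the length $\lambda$ occurs only once. Otherwise $\lambda=\lambda_i=\lambda_{i+1}$ for some $i$.

On $k[u]/(u^a)$, a diagonal operator $u^j\mapsto d_ju^j$ of trace zero is a commutator $[u,\theta]$. Indeed, take $\theta u^j=\gamma_ju^{j-1}$ with $\gamma_0=\gamma_a=0$ and $\gamma_j-\gamma_{j+1}=d_j$. As $p\nmid a$, the degree operator of $k[u]/(u^a)$ is a scalar plus such a commutator, and the same holds for $k[v]/(v^b)$. So the degree operator of $M$ has the form $D=c+[y,\Theta]$ with $c\in k$. For the projector $\pi'$ onto any block, this gives $\tr(\pi'D)=c\tr\pi'$. The two blocks of length $\lambda$ generated in degrees $i$ and $i+1$ then have the same sum of degrees in $k$. These sums differ by $\lambda$, a contradiction.
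\end{proof}

\subsection{The blocks of a quadratic form}

Let $Q$ define a smooth quadric. We regard $T$ as a module over $\F_q[y]$, where $y$ has degree $2$ and acts as $Q$. As $Q^q=0$ in $T$, all lengths are at most $q$. The ideal $(x_0^q,\dots,x_n^q)$ is stable under $\mathrm{GL}_N(\overline{\F}_q)$, so the blocks may be computed from the normal form (\ref{split}). They depend only on $N$ and $q$. One case has to be set apart:
\begin{equation}\tag{E}\label{E}
q=2\quad\text{and}\quad N\text{ is odd}.
\end{equation}

\begin{prop}\label{centre}
Every block of $T$ of length prime to $p$ has centre $\sigma/2$, unless \textup{(\ref{E})} holds. In that case its centre is $(N\pm1)/2$.
\end{prop}

\begin{proof}
By (\ref{split}), the module $T$ is a tensor product of copies of $k[u,v]/(u^q,v^q)$, with $y=uv$, and of at most one copy of $k[x]/(x^q)$, with $y=x^2$.

The blocks of the first factor are generated by the monomials $u^i$ and $v^i$. They have length $q-i$ and centre $q-1$. The second factor has two blocks, generated by $1$ and $x$. For odd $q$, both have centre $(q-1)/2$. For even $q\ge4$, their length $q/2$ is divisible by $p$. For $q=2$, they have length $1$ and centres $0$ and $1$. We conclude by applying Lemma \ref{tensor} repeatedly.
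\end{proof}

\begin{prop}\label{recursion}
The Hilbert series of $T/\ker Q^{q-1}$ is the polynomial $f_q$ defined by \textup{(\ref{R})}.
\end{prop}

\begin{proof}
Let $\phi_q$ be this series, computed for the form (\ref{split}), and set $\phi_1=1$. It enumerates the generators of the blocks of length $q$. The form $(u,v)\mapsto\tau(Q^{q-1}uv)$ is a perfect pairing on $T/\ker Q^{q-1}$ between degrees of sum $\sigma-2(q-1)=m(q-1)$. So $\phi_q$ has the symmetry required in (\ref{R}).

We now compute the Hilbert series $\Psi$ of $T/\ker Q^{q-p}$ in two ways. The ring $T$ is free over its subring generated by $x_0^p,\dots,x_n^p$, with the monomials of exponents less than $p$ as a basis. Since $Q^{q-p}=Q(x_0^p,\dots,x_n^p)^{q/p-1}$, we obtain
\[
\Psi=[p]^N\,\phi_{q/p}(t^p).
\]
On the other hand, only blocks of length $\lambda>q-p$ contribute to $\Psi$. Those of length $q$ contribute $\phi_q\,(1-t^{2p})/(1-t^2)$. The others have length prime to $p$. By Proposition \ref{centre}, they are generated in degree
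\[
\sigma/2-\lambda+1\ \ge\ \tfrac12m(q-1)+1,
\]
or in degree at least $(N-1)/2>m/2$ if (\ref{E}) holds. Therefore $\phi_q$ agrees in degrees at most $\frac12m(q-1)$ with
\[
\frac{1-t^2}{1-t^{2p}}\,[p]^N\phi_{q/p}(t^p)=\frac{(1+t)\,[p]^{m+1}}{1+t^p}\,\phi_{q/p}(t^p).
\]
By induction, $\phi_q=f_q$.
\end{proof}

\section{Dimension of the code $C_X(d)$ on a quadric}

In this section $X$ is the smooth quadric defined by $Q$. We write $f=f_q$, and we let $G$ be the Hilbert series of $T/QT$.

\subsection{Computing the footprint}

We first express $G$ in terms of $f$, using matrix factorizations \cite{Eis}. The lemma is a numerical form of the linearity of maximal Cohen--Macaulay modules on a quadric \cite{BEH}.

\begin{lemma}\label{MF}
We have $\displaystyle G=\frac{1-t^2}{1-t^q}\,[q]^N-t^qf$.
\end{lemma}

\begin{proof}
The ring $S$ is a graded free module over $S'=\F_q[x_0^q,\dots,x_n^q]$, and its reduction modulo the irrelevant ideal $\mathfrak m'$ of $S'$ is $T$. Multiplication by $Q$ and multiplication by $Q^{q-1}$ form a graded matrix factorization of
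\[
Q'=Q^q=Q(x_0^q,\dots,x_n^q)\in S'.
\]
By splitting off unit entries, we write it as a direct sum of factorizations $(1,Q')$, of factorizations $(Q',1)$, and of a factorization $(\varphi,\psi)$ with all entries in $\mathfrak m'$.

Reduce modulo $\mathfrak m'$. By Proposition \ref{recursion}, the summands $(Q',1)$ account for generators of the $S'$-module $S/QS$ enumerated by $f$. All its minimal generators are enumerated by $G$, so a basis of the target of $\varphi$ is enumerated by $G-f$.

Let $\varphi_1$ and $\psi_1$ be the parts of $\varphi$ and $\psi$ that are linear in the $x_i^q$. As $Q'$ is quadratic in these variables, $\varphi_1\psi_1=Q'\,\mathrm{Id}$, and so $\det\varphi_1\ne0$. A nonzero term of this determinant matches each basis vector of the target with a basis vector of the source whose degree is larger by $q$. Computing the Hilbert series of $S/QS$ gives
\[
\frac{1-t^2}{(1-t)^N}=\frac{(1-t^{2q})f+(1-t^q)(G-f)}{(1-t^q)^N},
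\]
which is the claim.
\end{proof}

\begin{prop}\label{key}
There are polynomials $\alpha$ and $\beta$ with nonnegative coefficients such that
\begin{equation}\label{keyeq}
\frac{V-[q]^n}{1-t^{q-1}}=\frac{t\,f}{1+t}+\frac{t^{3-q}\alpha-\beta}{1-t^2}.
\end{equation}
If $t^j$ occurs in $\alpha$, then $T$ has a block of length $1$ in degree $j$. If $t^j$ occurs in $\beta$, then $T$ has a block of length $q-1$ generated in degree $j$. If \textup{(\ref{E})} holds, then $\alpha=0$.
\end{prop}

\begin{proof}
Set $s=t^{q-1}$ and $U=[q]^N$. The element $\chi=z^2-Q^{q-1}$ of $A_{2q-2}$ is the indicator function of $\widehat X$. Thus
\[
Q\in I,\qquad \chi\in J,\qquad QJ=0,\qquad \chi I=0.
\]
We use the graded Smith normal form twice: an injective homogeneous map between graded free $\F_q[z]$-modules of the same finite rank is diagonal in suitable homogeneous bases, with powers of $z$ on the diagonal.

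\smallskip

\textbf{First map.} The natural map $\iota:J\to A/I$ is injective, between modules of equal rank. Multiplication by $\chi$ defines a map $\mu:A/I\to J$ with $\iota\mu=z^2$. So the diagonal entries of $\iota$ are $1$, $z$ or $z^2$, and the corresponding entries of $\mu$ are $z^2$, $z$ or $1$. Let $\alpha$ enumerate the basis vectors of $A/I$ at which $\iota$ has entry $1$.

Modulo $z$, the map $\mu$ is induced by multiplication by $-Q^{q-1}$ on $T$. By Proposition \ref{recursion}, the basis vectors at which $\iota$ has entry $z^2$ are enumerated by $f$. Hence
\begin{equation}\label{first}
\gen J=\alpha+s\,(V-\alpha-f)+s^2f.
\end{equation}
If $t^j$ occurs in $\alpha$, there is an element of $\bar J_j$ outside $\bar I$. It is killed by $Q$ and does not lie in $QT$, so it has a nonzero component in a block of length $1$.

\smallskip

\textbf{Second map.} Multiplication by $Q$ defines an injective map $\nu:A/J\to I$ of degree $2$, again between modules of equal rank. For $w\in I$ we have
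\begin{equation}\label{inverse}
\nu(Q^{q-2}w)=Q^{q-1}w=z^2w,
\end{equation}
so the diagonal entries of $\nu$ are $1$, $z$ or $z^2$. Let $\beta$ enumerate the basis vectors of $I$ at which the entry is $z^2$. Modulo $z$ the image of $\nu$ is $QT$, so those at which the entry is $1$ are enumerated by $U-G$. As $\gen I=U-V$, we get
\begin{equation}\label{second}
t^2\,(U-\gen J)=(U-G)+s\,(G-V-\beta)+s^2\beta.
\end{equation}

Let $w$ be a basis vector counted by $\beta$, and $\bar w$ its class in $T$. By (\ref{inverse}) and the injectivity of $\nu$, the class of $Q^{q-2}w$ is a basis vector of $A/J$. Thus $Q^{q-2}\bar w$ is not in $\bar J$, and in particular not in $Q^{q-1}T$. Also $Q^{q-1}\bar w=0$, by (\ref{inverse}).

Decompose $\bar w$ along the blocks. Its components in blocks of length $q$ are killed by $Q^{q-1}$, so they lie in $QT$ and $Q^{q-2}$ sends them into $Q^{q-1}T$. Its components in blocks of length less than $q-1$ are killed by $Q^{q-2}$. Some component in a block of length $q-1$ is therefore not killed by $Q^{q-2}$, and it generates this block.

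\smallskip

\textbf{Elimination.} Substituting (\ref{first}) into (\ref{second}) gives
\[
s(1-t^2)V=(1-t^2)U-(1-s)G-t^2s(1-s)f+(1-s)(t^2\alpha-s\beta).
\]
Replace $G$ by its value in Lemma \ref{MF}. Since $t^q=st$ and $(1-t)U=(1-t^q)[q]^n$, the right hand side becomes
\[
s(1-t^2)\,[q]^n+s(1-s)\,t(1-t)f+(1-s)(t^2\alpha-s\beta).
\]
Dividing by $s(1-s)(1-t^2)$ yields (\ref{keyeq}).

\smallskip

\textbf{The case \textup{(\ref{E})}.} Write $Q=x_0^2+Q_1(x_1,\dots,x_n)$. Then $\widehat X$ is the graph $x_0=Q_1$, and every function in $J_d$ has the form $(1+x_0+Q_1)\,g$ with $g$ a function of $x_1,\dots,x_n$. The coefficient of $x_0$ in its reduced expression is $g$, so $g\in A_{d-1}$. The function agrees with $g$ on $\widehat X$. Hence $\iota(J)\subset z\,(A/I)$, that is, $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{QUAD}}

Set $\delta(d)=h_X(d)-h_{\PP^m}(d)$ for $d\ge1$. By Lemma \ref{footprint} and (\ref{sorensen}), this is the coefficient of $t^d$ in (\ref{keyeq}). For large $d$, it equals
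\[
\#X(\F_q)-\#\PP^m(\F_q)=\epsilon q^{m/2}.
\]
Let $\rho(d)$ be the coefficient of $t^d$ in the last term of (\ref{keyeq}), so that
\begin{equation}\label{delta}
\delta(d)=\sum_{j<d}(-1)^{d-1-j}f_{q,j}+\rho(d).
\end{equation}
We claim that $\rho(d)=0$ for $d\le\frac12m(q-1)$, and that for larger $d$ it depends only on the parity of $d$.

Assume that (\ref{E}) does not hold. The lengths $1$ and $q-1$ are prime to $p$. By Propositions \ref{centre} and \ref{key}, there are integers $a$ and $b$, both zero if $\sigma$ is odd, such that
\[
\alpha=a\,t^{\sigma/2}\quad\text{and}\quad\beta=b\,t^{\sigma/2-q+2}.
\]
The last term of (\ref{keyeq}) is then $t^{m(q-1)/2+1}(at-b)/(1-t^2)$, and the claim follows.

Assume that (\ref{E}) holds. Then $\alpha=0$ and $\epsilon=0$. The left hand side of (\ref{keyeq}) is a polynomial, so the right hand side has no pole at $t=1$. This forces $\beta(1)=0$, hence $\beta=0$ and $\rho=0$.

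The claim and (\ref{delta}) give the first case of the theorem. For the second, rewrite (\ref{delta}) as
\[
\delta(d)-\sum_{j\ge d}(-1)^{j-d}f_{q,j}=(-1)^{d-1}f(-1)+\rho(d).
\]
In the range $d>\frac12m(q-1)$, the right hand side depends only on the parity of $d$. The left hand side equals $\epsilon q^{m/2}$ for all large $d$, and therefore throughout this range.\qed

\subsection{Explicit formulae and examples}

Over a prime field the recursion (\ref{R}) has a single step.

\begin{corollary}\label{prime}
If $q=p$ and $1\le d\le\frac12m(p-1)$, then
\[
h_X(d)=[t^d]\,\frac{(1+t)\,[p]^{m+1}}{(1+t^p)(1-t^{p-1})}-\one_{p-1\mid d}.
\]
\end{corollary}

\begin{proof}
Combine Theorem \ref{QUAD}, (\ref{sorensen}) and (\ref{R}) with the identity
\[
\frac1{1-t^{p-1}}+\frac t{1+t^p}=\frac{1+t}{(1+t^p)(1-t^{p-1})}.\qedhere
\]
\end{proof}

\begin{example}
Let $m=4$ and $q=3$. The coefficients of $f_3$ are $1$, $6$, $20$, $44$, $69$, $44$, $20$, $6$, $1$. The hyperbolic quadric is the Grassmannian of lines of $\PP^3$ and has $130$ rational points. The elliptic one has $112$.
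\[
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&7\\\hline
h_{\PP^4}(d)&5&15&35&60&86&105&116\\
\text{hyperbolic}&6&20&50&89&124&129&130\\
\text{elliptic}&6&20&50&89&106&111&112
\end{array}
\]
\end{example}

\begin{example}\label{exF4}
Let $m=3$ and $q=4$. Here $f_2=1+5t+5t^2+t^3$, and the coefficients of $f_4$ are $1$, $5$, $14$, $30$, $46$, $46$, $30$, $14$, $5$, $1$.
\[
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&7\\\hline
h_{\PP^3}(d)&4&10&20&35&50&64&75\\
h_X(d)&5&14&30&55&76&84&85
\end{array}
\]
Treating $4$ as if it were prime would replace the coefficient $46$ by $50$, and would give the wrong value $80$ for $h_X(5)$.
\end{example}

\begin{remark}
By the proof of Lemma \ref{MF}, the integer $f_q(1)$ is the number of free summands of $S/QS$ over the subring generated by the $x_i^q$. For $m\ge1$, the limit of $f_q(1)/q^{m+1}$ along the powers of $p$ is the $F$-signature of the quadric cone \cite{HL}. Theorem \ref{QUAD} shows that this invariant can be read from the dimensions of the codes.
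\end{remark}

\section{Dimension of the code $C_X(d)$ on a Hermitian variety}

We now take $q=r^2$ and let $X$ be defined by $H$. The variable $y$ has degree $r+1$ and acts on $T$ as $H$. Note that $H^r=zH$ in $A$, so $y^r$ kills $T$.

\subsection{Computing the footprint}

\begin{lemma}\label{hermtensor}
The tensor product of a block of length $r$ and a block of length at most $r$ is a sum of blocks of length $r$. The tensor product of two blocks of length $r-1$, generated in degrees $i$ and $i'$, is a sum of blocks of length $r$ and of one block of length $1$ in degree $i+i'+(r-2)(r+1)$.
\end{lemma}

\begin{proof}
With $y=u+v$ and $b\le r$, we have $k[u,v]/(u^r,v^b)=k[y,v]/(y^r,v^b)$. This proves the first assertion.

The module $k[u,v]/(u^{r-1},v^{r-1})$ is killed by $y^r$. It has one block generated in the degree of $u^j$ for each $j\le r-2$, and no other. We have $y^{r-1}=\sum_l(-1)^lu^lv^{r-1-l}$, so $y^{r-1}u^j\ne0$ for $0\le j\le r-3$. The first $r-2$ blocks thus have length $r$. The total dimension is $(r-2)r+1$, so the last one has length $1$.
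\end{proof}

\begin{prop}\label{hermfoot}
If $n$ is odd, then $\bar I=HT$. If $n$ is even, then $\bar I=\ker H^{r-1}$. In both cases,
\[
(1-t^{q+r})\,V=(1-t^{r+1})\,[q]^N-(-1)^nt^\kappa(1-t^{q-1})\,[r]^N.
\]
\end{prop}

\begin{proof}
Under multiplication by $x^{r+1}$, the ring $\F_q[x]/(x^q)$ has one block of length $r$, generated by $1$, and $r$ blocks of length $r-1$, generated by $x,\dots,x^r$. Hence $T$ is the direct sum of submodules $T^{(a)}$, for $a\in\{0,\dots,r\}^N$, where $T^{(a)}$ is spanned by the monomials with exponent congruent to $a$ modulo $r+1$.

Apply Lemma \ref{hermtensor} repeatedly. If some $a_i$ is zero, all blocks of $T^{(a)}$ have length $r$. Otherwise $T^{(a)}$ has exactly one shorter block, of length $1$ if $N$ is even and $r-1$ if $N$ is odd. The generators of the short blocks are enumerated by
\[
g=t^{N+\lfloor N/2\rfloor(r-2)(r+1)}\,[r]^N.
\]
Let $\ell$ enumerate the generators of the blocks of length $r$.

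\smallskip

\textbf{Assume that $N$ is even.} The Hilbert series of $T$ gives
\[
(1-t^{r+1})[q]^N=(1-t^{q+r})\,\ell+(1-t^{r+1})\,g.
\]
The number of blocks is $(q^N-r^N)/r+r^N$, which is $\#\widehat X$ by (\ref{nbherm}). The inclusion $HT\subset\bar I$ is therefore an equality, and $V=\ell+g$. The formula follows, since $t^{r+1}g=t^\kappa[r]^N$.

\smallskip

\textbf{Assume that $N$ is odd.} This time
\[
(1-t^{r+1})[q]^N=(1-t^{q+r})\,\ell+(1-t^{q-1})\,g.
\]
The number of blocks of length $r$ is $(q^N-(r-1)r^N)/r=\#\widehat X$. As $H$ takes its values in $\F_r$, the element $z-H^{r-1}$ lies in $J$. So $H^{r-1}T\subset\bar J$, with equality by dimension. Lemma \ref{dual} gives $\bar I=\ker H^{r-1}$, and thus $V=\ell$. The formula follows, since $g=t^\kappa[r]^N$.
\end{proof}

\subsection{Proof of Theorem \ref{HERM}}

The value of $h_X(d)$ results from Lemma \ref{footprint} and Proposition \ref{hermfoot}. It remains to find generators.

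If $n$ is odd, then $I=HA$ by Nakayama's lemma. Suppose that $n$ is even. Then $\bar I/HT$ is spanned by the generators of the short blocks. For $a\in\{1,\dots,r\}^N$, multiplication by $\prod_ix_i^{a_i-1}$ is an isomorphism of $\F_q[y]$-modules from $T^{(1,\dots,1)}$ onto $T^{(a)}$. So $\bar I/HT$ is generated over $S$ by a single nonzero class, which comes from $T^{(1,\dots,1)}$ and has degree $\kappa$.

The ideal $I$ is stable under multiplication of the coordinates by $(r+1)$-th roots of unity, and these lie in $\F_q$. We may therefore lift this class to an element $\Gamma\in I_\kappa$ in which all exponents are congruent to $1$ modulo $r+1$. Then $I=(H,\Gamma)A$. As all its monomials are divisible by $x_0$, the function $\Gamma$ is induced by a form of degree $\kappa$, and $z\Gamma=x_0^{q-1}\Gamma$.

Every homogeneous element of $A$ is the sum of the image of a form and a scalar multiple of a power of $z$. By the relations $zH=H^r$ and $z\Gamma=x_0^{q-1}\Gamma$, the elements found above thus generate $I$ as an $S$-module. The ideal of $X(\F_q)$ is the preimage of $I$ under $S\to A$. The kernel of this map is the ideal of $\PP^n(\F_q)$, which is generated by the binomials $x_i^qx_j-x_ix_j^q$ \cite{MR}. This gives the announced generators. For even $n$, the form $\Gamma$ cannot be omitted, because the binomials vanish in $T$ and the class of $\Gamma$ is not in $HT$.\qed

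\begin{example}
Let $q=4$. For the Hermitian curve, with $9$ rational points, the dimensions in degrees $1$ to $4$ are $3$, $6$, $8$, $9$. These are the values for a complete intersection of two cubics, in agreement with $\kappa=3$. For the Hermitian surface, with $45$ rational points, the dimensions in degrees $1$ to $7$ are $4$, $10$, $19$, $31$, $40$, $44$, $45$.
\end{example}

\section{Singular varieties}

After a linear change of coordinates over $\F_q$, the equation of a singular quadric or Hermitian variety $X\subset\PP^n$ involves only $x_0,\dots,x_{n_0}$ for some $n_0<n$. Moreover, either $n_0=0$, or this equation defines a smooth variety $X_0\subset\PP^{n_0}$ of the same kind \cite{HT}. In the first case, set $V_{X_0}=1$. In the second, Lemma \ref{footprint} gives
\[
V_{X_0}=1+(1-t^{q-1})\sum_{d\ge1}h_{X_0}(d)\,t^d,
\]
which is known by Theorem \ref{QUAD} or Theorem \ref{HERM}.

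\begin{corollary}
For every $d\ge1$,
\[
h_X(d)=[t^d]\,\frac{[q]^{n-n_0}\,V_{X_0}}{1-t^{q-1}}-\one_{q-1\mid d}.
\]
\end{corollary}

\begin{proof}
We have $\widehat X=\widehat X_0\times\F_q^{n-n_0}$, where $\widehat X_0=\{0\}$ if $n_0=0$. Expand a function on the reduced monomials in $x_{n_0+1},\dots,x_n$. It vanishes on $\widehat X$ if and only if all its coefficients vanish on $\widehat X_0$. Hence $V_X=[q]^{n-n_0}V_{X_0}$, and Lemma \ref{footprint} applies.
\end{proof}

\end{document}
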